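\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbb{K}}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title[A short proof of the Gorenstein Roller Coaster theorem]{A short proof of the Roller Coaster theorem for Gorenstein algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holleben and Nicklasson showed that the entries in the first half of the Hilbert function of an artinian Gorenstein algebra can come in any order. We give a short self-contained proof, which uses disjoint unions of complete multipartite complexes and a coin tossing identity. Gluing the same complexes along a facet makes the algebras G-quadratic. This proves the Koszul version of the theorem, which Holleben and Nicklasson conjectured.
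\end{abstract}
\maketitle

\section{Introduction}

In 1978, Stanley \cite{S} found an artinian Gorenstein algebra with the nonunimodal Hilbert function $(1,13,12,13,1)$. Boij \cite{B} later produced Gorenstein Hilbert functions with as many valleys as one likes. Independence sequences of graphs have a parallel history. Alavi, Malde, Schwenk and Erd\H{o}s \cite{AMSE} showed that their terms can be ordered in every possible way. Michael and Traves \cite{MT} conjectured the same for the second half of the independence sequence of a well-covered graph. After partial results of Matchett \cite{M}, this \emph{Roller Coaster conjecture} was settled by Cutler and Pebody \cite{CP}.

Holleben and Nicklasson connected the two subjects by proving the following result \cite[Theorems 1.1 and 5.7]{HN}. We work over an arbitrary field $\K$.

\begin{theorem}[{\bf Roller Coaster theorem for Gorenstein algebras}]\label{t:main}
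Let $d\geq 1$ and let $\pi$ be a permutation of $\{1,\dots,\lfloor d/2\rfloor\}$. Some standard graded artinian Gorenstein algebra $A$ of socle degree $d$ has a Hilbert function $h_i=\dim_\K A_i$ satisfying
\begin{equation}\label{e:order}
h_{\pi(1)}<h_{\pi(2)}<\dots<h_{\pi(\lfloor d/2\rfloor)}.
\end{equation}
For $d\geq 3$ one can take $A$ to be a flag simplicial Perazzo algebra.
\end{theorem}

For $d\leq 2$ there is no inequality to satisfy, and $\K[x]/(x^{d+1})$ will do. We assume $d\geq 3$ from now on.

The proof in \cite{HN}, which is the only earlier one we know of, rests on the theorem of Cutler and Pebody describing the limits of rescaled independence sequences of well-covered graphs. That theorem needs a special family of graphs whose vertices are functions on set systems. Applying it takes a further series of estimates, with the small cases checked by computer.

Our proof needs neither that theorem nor the estimates. As in \cite{HN}, the algebra comes from a pure flag complex, and $h_i=f_i+f_{d-i}$, where $f_i$ counts the faces with $i$ vertices. The simplification is that only these sums have to be controlled, and for this the clique complexes of complete multipartite graphs are enough. Their face numbers are asymptotically proportional to rows of Pascal's triangle. If row $m$ is given weight $2^{-m}$, then all the sums become equal, and perturbing the weights puts the sums in any order. The only result quoted in the proof is Macaulay's construction of a Gorenstein algebra from a form.

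The ingredients have the following sources. Gondim and Zappal\`a \cite{GZ} proved the formula for $h_i$, and they used a single complete multipartite complex to obtain the order $h_1>\dots>h_{\lfloor d/2\rfloor}$. Taking weighted unions, comparing leading terms and perturbing a constant sequence are techniques from the work on graphs \cite{AMSE,MT,M,CP}; see also \cite{PZ} for pure complexes. The coin tossing identity goes back to the classical problem of points. Our contribution is the observation that this identity lets complete multipartite complexes realize every order.

Because the complexes are so simple, a small modification gives a stronger statement.

\begin{theorem}[{\bf Roller Coaster theorem for Koszul Gorenstein algebras}]\label{t:koszul}
For every $d\geq 3$, the flag simplicial Perazzo algebra in Theorem~\ref{t:main} can be chosen to be G-quadratic, and hence Koszul.
\end{theorem}

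This proves \cite[Conjecture 1.4]{HN}, which predicts Koszul examples for $d\gg0$. We fix notation in Section~\ref{s:background}, prove Theorem~\ref{t:main} in Section~\ref{s:main}, and prove Theorem~\ref{t:koszul} in Section~\ref{s:koszul}.

\section{Background}\label{s:background}

\subsection{Simplicial complexes}
For a finite simplicial complex $\Delta$, we write $f_i(\Delta)$ for the number of faces with $i$ vertices, so faces are indexed by size and not by dimension. The complex is \emph{pure} if all its facets have the same size. It is \emph{flag} if every set of pairwise adjacent vertices is a face.

Take $d-1$ disjoint nonempty finite sets, called \emph{color classes}. The sets of vertices with at most one vertex of each color form a \emph{complete multipartite complex}, or Tur\'an complex in the language of \cite{GZ}. It is pure and flag, with facets of size $d-1$. The same is true of any disjoint union of such complexes.

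\subsection{Gorenstein algebras and simplicial forms}
A polynomial ring $R$ over $\K$ acts on itself by \emph{contraction}: for monomials $p$ and $q$, we set $p\circ q=q/p$ if $p$ divides $q$, and $p\circ q=0$ otherwise. When $q$ is squarefree, as it always is below, this agrees with differentiation. By Macaulay's theorem \cite[Section 21.2]{E}, if $F$ is a nonzero form of degree $d$, then
\[
A_F=R/\Ann(F),\qquad \text{where}\quad \Ann(F)=\{g\in R \mid g\circ F=0\},
\]
is a standard graded artinian Gorenstein algebra of socle degree $d$.

Let $\Delta$ be pure with facets of size $d-1$. Let $R$ have a variable $u_v$ for each vertex $v$ and a variable $x_\sigma$ for each facet $\sigma$, and write $u_\tau=\prod_{v\in\tau}u_v$. The \emph{simplicial form} of $\Delta$ is
\[
F(\Delta)=\sum_{\sigma \text{ facet}}x_\sigma u_\sigma .
\]
It is a \emph{Perazzo form} if the monomials $u_\sigma$, which are linearly independent, are algebraically dependent. This holds whenever $\Delta$ has more facets than vertices, since the monomials then outnumber their variables. If $F(\Delta)$ is a Perazzo form and $\Delta$ is flag, then $A_{F(\Delta)}$ is called a \emph{flag simplicial Perazzo algebra}.

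The next formula is from \cite[Theorem 3.2]{GZ}. We include the proof.

\begin{lemma}\label{l:hilbert}
Let $F=F(\Delta)$. The polynomials $u_\tau\circ F$ and $u_\tau$, for $\tau\in\Delta$, form a basis of $R\circ F$. Hence $A_F$ has Hilbert function $h_i=f_i(\Delta)+f_{d-i}(\Delta)$.
\end{lemma}

\begin{proof}
The nonzero contractions of $F$ by monomials are
\[
u_\tau\circ F=\sum_{\sigma\supseteq\tau}x_\sigma u_{\sigma\setminus\tau}
\qquad\text{and}\qquad
(x_\sigma u_{\sigma\setminus\tau})\circ F=u_\tau,
\]
where $\tau$ is a face and $\sigma$ denotes a facet containing it. A term $x_\sigma u_{\sigma\setminus\tau}$ determines $\tau$, so no two of the polynomials in the statement share a monomial, and they form a basis. Finally, $g\mapsto g\circ F$ identifies $(A_F)_i$ with the part of $R\circ F$ of degree $d-i$.
\end{proof}

\section{Roller Coaster Gorenstein algebras}\label{s:main}

We first choose the weights. As usual, $\binom mk=0$ for $k>m$.

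\begin{lemma}\label{l:weights}
Let $a_1,\dots,a_{d-1}$ be integers with $a_i=a_{d-i}$. There are positive integers $c_0,\dots,c_{d-2}$ and $N$ such that
\[
\sum_{m=0}^{d-2}c_m\left[\binom m{i-1}+\binom m{d-i-1}\right]=2(a_i+N)
\qquad\text{for } 1\leq i\leq d-1.
\]
\end{lemma}

\begin{proof}
In $d-1$ tosses of a fair coin there are either at least $i$ heads or at least $d-i$ tails, but not both. The $i$-th head comes at toss $m+1$ with probability $2^{-m-1}\binom m{i-1}$, and similarly for the $(d-i)$-th tail. Therefore
\begin{equation}\label{e:coin}
\sum_{m=0}^{d-2}2^{-m}\left[\binom m{i-1}+\binom m{d-i-1}\right]=2 .
\end{equation}
Expand $\sum_{i=1}^{d-1}a_it^{i-1}$ as $\sum_{m=0}^{d-2}b_m(1+t)^m$. The $b_m$ are integers, and $a_i=\sum_m b_m\binom m{i-1}$. Let $N$ be a power of $2$ so large that every $c_m=b_m+2^{-m}N$ is a positive integer. By \eqref{e:coin}, the sum in the statement is $a_i+a_{d-i}+2N$.
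\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Set $a_{\pi(j)}=a_{d-\pi(j)}=j$ for $1\leq j\leq\lfloor d/2\rfloor$, and fix $c_0,\dots,c_{d-2}$ and $N$ as in Lemma~\ref{l:weights}. Let $n$ be a large integer.

For $0\leq m\leq d-2$, let $T_m$ be the complete multipartite complex with $m$ color classes of size $1$ and $d-1-m$ color classes of size $n$. A face with $i$ vertices misses exactly $d-i-1$ classes. There are $O(n^{d-2-m})$ faces that miss some class of size $n$, and counting the others gives
\[
f_i(T_m)=\binom m{d-i-1}n^{d-1-m}+O(n^{d-2-m}).
\]
Let $\Delta$ be the disjoint union of $c_mn^m$ copies of $T_m$ for each $m$. For $1\leq i\leq d-1$ we obtain
\begin{equation}\label{e:faces}
f_i(\Delta)=n^{d-1}\sum_{m=0}^{d-2}c_m\binom m{d-i-1}+O(n^{d-2}).
\end{equation}
By Lemmas~\ref{l:hilbert} and~\ref{l:weights}, the Hilbert function of $A_{F(\Delta)}$ in these degrees is
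\[
h_i=2(a_i+N)\,n^{d-1}+O(n^{d-2}).
\]
Since $a_{\pi(j)}=j$, the inequalities \eqref{e:order} hold for large $n$.

In \eqref{e:faces}, the coefficient of $n^{d-1}$ is $c_{d-2}$ for $i=1$, and it is $c_0+\dots+c_{d-2}>c_{d-2}$ for $i=d-1$. So for large $n$ the flag complex $\Delta$ has more facets than vertices, and $A_{F(\Delta)}$ is a flag simplicial Perazzo algebra.
\end{proof}

For a particular permutation, smaller weights can often be found by inspection.

\begin{example}
Let $d=6$, and let $\Delta$ be the disjoint union of $2n$ copies of $T_1$ and $n^2$ copies of $T_2$. Then
\begin{align*}
h_1&=3n^5+3n^3+10n^2+2n,\\
h_2&=4n^5+14n^4+18n^3+9n^2,\\
h_3&=2n^5+28n^4+30n^3,
\end{align*}
and $h_3<h_1<h_2$ for all $n\geq 29$.
\end{example}

\section{Roller Coaster Koszul algebras}\label{s:koszul}

An algebra $R/I$ is \emph{G-quadratic} if $I$ has a Gr\"obner basis of quadrics. Such algebras are Koszul \cite{F}. D'Al\`i and Venturello \cite{DV} showed that shellable flag complexes give G-quadratic Gorenstein algebras. The next lemma is an instance of their result, and we prove it directly.

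\begin{lemma}\label{l:glue}
Take finitely many disjoint complete multipartite complexes with colors $1,\dots,d-1$, and choose a facet in each. Let $\Gamma$ be obtained by identifying the chosen facets, color by color, to a single facet $\sigma_0$. Then $\Gamma$ is pure and flag, and $A_{F(\Gamma)}$ is G-quadratic.
\end{lemma}

\begin{proof}
Each facet of $\Gamma$ has one vertex of each color, so $\Gamma$ is pure. Vertices outside $\sigma_0$ that come from different pieces are not adjacent. A set of pairwise adjacent vertices therefore lies in one piece, and it is a face because its colors are distinct. So $\Gamma$ is flag.

For a vertex $v$, let $\bar v$ be the vertex of $\sigma_0$ with the same color. If a facet $\sigma$ contains $v$, then $\sigma^v=(\sigma\setminus\{v\})\cup\{\bar v\}$ is also a facet. The following quadrics annihilate $F=F(\Gamma)$, where $\sigma,\sigma'$ run over all facets and $v,w$ over all vertices:
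\begin{gather*}
x_\sigma x_{\sigma'},\qquad u_v^2,\qquad u_vu_w\ \ (\{v,w\}\notin\Gamma),\qquad x_\sigma u_v\ \ (v\notin\sigma),\\
x_\sigma u_v-x_{\sigma^v}u_{\bar v}\ \ (v\in\sigma\setminus\sigma_0).
\end{gather*}
Choose a lexicographic order in which the $u_v$ with $v\notin\sigma_0$ are the largest variables. Each binomial then has leading term $x_\sigma u_v$. Since $\Gamma$ is flag, the monomials not divisible by the leading term of any of these quadrics are
\begin{equation}\label{e:standard}
u_\tau\ \ (\tau\in\Gamma)\qquad\text{and}\qquad x_\sigma u_\rho\ \ (\rho\subseteq\sigma\cap\sigma_0).
\end{equation}
They send $F$ to $u_\tau\circ F$ and $u_{\sigma\setminus\rho}$, respectively. The face $\sigma\setminus\rho$ determines the pair $(\sigma,\rho)$, because $\rho$ consists of the vertices of $\sigma_0$ whose colors are missing from $\sigma\setminus\rho$. Thus the monomials \eqref{e:standard} send $F$ to distinct elements of the basis in Lemma~\ref{l:hilbert}, and so they are linearly independent modulo $\Ann(F)$.

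The remainder of any element of $\Ann(F)$ on division by the quadrics lies both in $\Ann(F)$ and in the span of \eqref{e:standard}, so it is zero. Hence the quadrics form a Gr\"obner basis of $\Ann(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:koszul}]
Apply Lemma~\ref{l:glue} to the copies of $T_0,\dots,T_{d-2}$ that make up $\Delta$ in the proof of Theorem~\ref{t:main}. There are $s=\sum_m c_mn^m=O(n^{d-2})$ copies, so
\[
f_i(\Gamma)=f_i(\Delta)-(s-1)\binom{d-1}{i}=f_i(\Delta)+O(n^{d-2})
\qquad\text{for } 1\leq i\leq d-1.
\]
Thus \eqref{e:faces} holds for $\Gamma$ as well. As before, for large $n$ the algebra $A_{F(\Gamma)}$ is a flag simplicial Perazzo algebra satisfying \eqref{e:order}. It is G-quadratic by Lemma~\ref{l:glue}.
\end{proof}

\end{document}
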